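\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\iu}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{An elementary proof of the stability threshold for mixing\\ in the Kuramoto model with inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Kuramoto model with inertia on convergent graph sequences, Chiba and Medvedev determined the
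critical coupling at which mixing loses linear stability. They showed that a real generalized
eigenvalue crosses zero there, and that mixing is linearly asymptotically stable for weaker coupling.
We give short proofs of both theorems under the original hypotheses. The eigenvalues are located by
one integration by parts, and the decay of perturbations follows from Plancherel's theorem and the
Neumann series. No principal values, winding numbers, contour integrals, or Paley--Wiener theory are
needed.

In a separate section, we show that the formal pitchfork law which accompanies these theorems needs
correction. On Erd\H{o}s--R\'enyi graphs, the partially locked states branch off subcritically and
linearly, in agreement with a prediction of Barr\'e and M\'etivier.
\end{abstract}

\section{Introduction}

Consider $n$ damped rotators at the nodes of a graph with adjacency matrix $(a^n_{ij})$:
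\begin{equation}\label{model}
\ddot\theta_i+\dot\theta_i=\omega_i+\frac{2K}{n}\sum_{j=1}^n a^n_{ij}\sin(\theta_j-\theta_i),
\qquad 1\le i\le n.
\end{equation}
The frequencies $\omega_i$ are sampled independently from a density $g$, and $K\ge0$ is the coupling
strength. This is the Kuramoto model (KM) with inertia \cite{TLO97}. Suppose that the graphs converge
to a graphon $W$, a real symmetric function in $L^2(I^2)$, $I=[0,1]$. Put $\psi=\dot\theta-\omega$ and
$\T=\R/2\pi\mathbb{Z}$. The mean field limit of \eqref{model} is the Vlasov equation
\begin{equation}\label{Vlasov}
\partial_tf+\partial_\theta\big((\psi+\omega)f\big)
+\partial_\psi\big((-\psi+2K\,\Im(e^{-\iu\theta}h))f\big)=0
\end{equation}
for $f=f(t,\theta,\psi,\omega,x)$, with the local order parameter
\[
h(t,x)=\int_{\T\times\R^2\times I}W(x,y)e^{\iu\theta}f(t,\theta,\psi,\omega,y)\,
d\theta\,d\psi\,d\omega\,dy .
\]
The steady state $f_{mix}=(2\pi)^{-1}g(\omega)\delta(\psi)$ is called mixing.

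Chiba and Medvedev \cite{CM} proved two theorems about $f_{mix}$ for even unimodal $g$. The first
identifies the critical coupling $K_c$ and the eigenvalue that crosses zero at $K_c$
\cite[Theorem~3.6]{CM}. The second gives linear asymptotic stability for $K<K_c$
\cite[Theorem~3.12]{CM}.\footnote{All statements and formulas of \cite{CM} are quoted from the arXiv
version of June 2021.} Their proof of the first theorem computes the dispersion function on the
imaginary axis by the Sokhotski--Plemelj formula and applies the argument principle. The same method
is used in \cite{CMM} and, in the presence of noise, winding numbers are used in \cite{KS}. The proof
of the second theorem continues the resolvent analytically in a Gelfand triplet and shifts the contour
in the Laplace inversion formula.

For the KM without inertia, other tools are available. A reflection argument of Mirollo and Strogatz
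\cite{MS90} shows that the unstable eigenvalues are real. The linearized order parameter solves a
Volterra equation \cite{SMM92}, whose solutions decay by the Paley--Wiener theorem for such equations;
see Dietert \cite{Die16} and also \cite{FGG16}. For the Vlasov--Poisson system, Mouhot and Villani
\cite[Section~3]{MV11} estimate the solution of the Volterra equation by Plancherel's theorem and a
continuity argument in the decay rate.

We take the reduction to a Volterra equation from \cite{SMM92,Die16} and the use of Plancherel's
theorem from \cite{MV11}. The simplification comes from two steps. First, the dispersion function can
be written as
\begin{equation}\label{key}
\cD(\lambda)=\int_0^1\!\int_0^\infty\frac{-2s\,g'(s)}{s^2+(\lambda+u)^2}\,ds\,du,
\qquad \Re\lambda\ge0 .
\end{equation}
The numerator is nonnegative: it is the mixing density in Khinchin's representation of a unimodal law
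by uniform ones \cite[Section~V.9]{Fel}. Formula \eqref{key} holds on the imaginary axis too. It shows
at once that the roots are real, that $\cD$ is monotone, and that the crossing is transversal. (In
control theory, functions with the resulting sign of $\Im\cD$ are called negative imaginary
\cite{LP08}.) Second, we invert the Volterra operator by the classical method of continuity
\cite[Theorem~5.2]{GT}, increasing the coupling from $0$ to $K$. This uses $\cD$ on the imaginary axis
only, and it replaces both the generalized resolvent and the Paley--Wiener theorem.

Section~4 of \cite{CM} postulates a center manifold and formally derives a stable branch with
$|h|\sim\mathrm{const}\,\sqrt{K-K_c}$. We do not reprove this formula, because the limit which defines
its coefficient is infinite. Barr\'e and M\'etivier \cite{BM16} had found the same divergence in an
unstable manifold expansion, and concluded that the bifurcation is subcritical. Formal self-consistent
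analyses of the steady states can be found in \cite{TLO97,BM16,GE18}. We prove that the branch is
subcritical when $W$ is constant, and claim no priority for the phenomenon.

Section~\ref{sec.Fourier} recalls the linearized problem. Section~\ref{sec.linear} contains the
complete proofs of the two theorems of \cite{CM}, which are Theorems~\ref{thm.crossing}
and~\ref{thm.stability} below. Section~\ref{sec.branch}, which is not needed for these proofs, treats
the bifurcating branch. Examples are given in Section~\ref{sec.examples}.

\section{The Fourier variables}\label{sec.Fourier}

Let $\hat g(\eta)=\int_\R e^{\iu\eta\omega}g(\omega)\,d\omega$ and
$\bW V=\int_IW(\cdot,y)V(y)\,dy$. The operator $\bW$ is compact and self-adjoint on $L^2(I)$. The
hypotheses are those of \cite[Theorem~3.6]{CM}, where $K_c$ is defined.

\begin{assumption}\label{as}
The probability density $g$ is real analytic, even, and nonincreasing on $[0,\infty)$. For some
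$a\in(0,1)$, $e^{a\eta}\hat g(\eta)\to0$ as $\eta\to\infty$. The operator $\bW$ has a positive
eigenvalue, and $\mu_{max}$ denotes the largest one.
\end{assumption}

This assumption is in force throughout. By \eqref{Vlasov}, the functions
$u_j=\int e^{\iu(j\theta+\zeta\psi+\eta\omega)}f\,d\theta\,d\psi\,d\omega$ satisfy
\[
\partial_tu_j=(j-\zeta)\partial_\zeta u_j+j\partial_\eta u_j+K\zeta\,(hu_{j-1}-\bar hu_{j+1}).
\]
Since $f$ is real, it is enough to consider $j\ge0$. Mixing corresponds to $u_0=\hat g(\eta)$ and
$u_j=0$ for $j\ne0$. Following \cite{CM}, substitute $\zeta=j-e^{-\xi}$ and linearize. The
perturbations $w_j(t,\xi,\eta,x)$ then solve
\begin{align}
\partial_tw_1&=(\partial_\xi+\partial_\eta)w_1+K\,G(\xi,\eta)\,h(t,x),
&h(t,\cdot)&=\bW[w_1(t,0,0,\cdot)],\label{lin1}\\
\partial_tw_j&=(\partial_\xi+j\partial_\eta)w_j, & j&\ne1,\label{linj}
\end{align}
where $G(\xi,\eta)=(1-e^{-\xi})\hat g(\eta)$. We write $\phi_j$ for the initial data.

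The frequency marginal of $f$ is fixed, so $\phi_0$ vanishes at $\zeta=0$. In the variable $\xi$ this
means that, for almost every $x$,
\begin{equation}\label{constraint}
\phi_0(\xi,\eta,x)\to0\quad\text{as }\xi\to\infty,\ \text{locally uniformly in }\eta .
\end{equation}
The uniformity is implicit in \cite{CM}. It is automatic for Fourier transforms of finite measures,
which are uniformly continuous.\footnote{It cannot be dropped. If $\chi\not\equiv0$ is continuous and
supported in $[1,2]$, then $\phi_0=\chi((1+e^\xi)\eta)$ tends to zero pointwise as $\xi\to\infty$, but
$w_0$ does not decay in the norm used below.}

\section{The linear stability analysis}\label{sec.linear}

\subsection{The setting}

Define the weights
\[
\beta^+(\xi,\eta)=\min\{1,e^\xi\}\max\{1,e^{a\eta}\},\qquad
\beta^-(\xi,\eta)=\min\{1,e^\xi\}\min\{1,e^{a\eta}\}.
\]
Let $\cY^\pm$ be the space of continuous functions on $\R^2$ with finite norm $\sup\beta^\pm|\phi|$,
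and let $\cH^\pm=L^2(I;\cY^\pm)$, with norm $\|\cdot\|_\pm$. These are the spaces $\cH^\pm_a$ of
\cite{CM}. Assumption~\ref{as} gives $G\in\cY^+$. The real function
\[
k(t)=G(t,t)=(1-e^{-t})\hat g(t),\qquad t\ge0,
\]
is $O(e^{-at})$. Its Laplace transform
\begin{equation}\label{defD}
\cD(\lambda)=\int_0^\infty e^{-\lambda t}k(t)\,dt,\qquad\Re\lambda>-a,
\end{equation}
is the dispersion function of \cite[Section~3.3]{CM}.

\begin{definition}
A number $\lambda$ with $\Re\lambda>-a$ is a generalized eigenvalue if $K\mu\,\cD(\lambda)=1$ for some
eigenvalue $\mu$ of $\bW$.
\end{definition}

\subsection{The critical coupling}

Set
\[
g_0=\pi g(0)-\int_\R\frac{g(s)}{1+s^2}\,ds,\qquad K_c=\frac1{\mu_{max}\,g_0}.
\]

\begin{theorem}\label{thm.crossing}
We have $g_0>0$, and the following statements hold.
\begin{enumerate}
\item If $0\le K<K_c$, then no generalized eigenvalue satisfies $\Re\lambda\ge0$.
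\item For some $\epsilon>0$, there is a real generalized eigenvalue $\lambda(K)$ which is a smooth
increasing function of $K\in(K_c-\epsilon,\infty)$, with $\lambda(K_c)=0$ and $\lambda'(K_c)>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $K>K_c$, mixing is linearly unstable. Indeed, let $V$ be an eigenfunction of $\bW$ for $\mu_{max}$
and put $v=V(x)\int_0^\infty e^{-\lambda t}G(\xi+t,\eta+t)\,dt$ with $\lambda=\lambda(K)>0$. Then
$0\ne v\in\cH^+$, and $e^{\lambda t}v$ solves \eqref{lin1}.
\end{remark}

The theorem is read off from the next lemma, which is proved after it.

\begin{lemma}\label{lem.D}
\begin{enumerate}
\item[(a)] If $\Re\lambda\ge0$ and $\lambda$ is not real, then $\cD(\lambda)$ is not real.
\item[(b)] On $[0,\infty)$ we have $\cD>0$ and $\cD'<0$. Moreover, $\cD(0)=g_0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.crossing}]
By the lemma, the real values of $\cD$ on $\{\Re\lambda\ge0\}$ lie in $(0,g_0]$. Therefore
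\begin{equation}\label{noroot}
\kappa\,\cD(\lambda)\ne1\qquad\text{for }\Re\lambda\ge0\text{ and all real }\kappa<1/g_0 .
\end{equation}
If $0\le K<K_c$, then $K\mu\le K\mu_{max}<1/g_0$ for every eigenvalue $\mu$. This proves the first
statement.

By continuity, $\cD>0$ and $\cD'<0$ on some interval $(-\lambda_0,\infty)$ with $\lambda_0>0$. By
\eqref{defD}, $\cD(\lambda)\to0$ as $\lambda\to+\infty$. Hence $\lambda\mapsto1/(\mu_{max}\cD(\lambda))$
has positive derivative, takes the value $K_c$ at $0$, and maps $(-\lambda_0,\infty)$ onto an interval
$(K_c-\epsilon,\infty)$. Its inverse is $\lambda(K)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.D}]
Since $1-e^{-t}=t\int_0^1e^{-ut}du$, we have
\begin{equation}\label{DF}
\cD(\lambda)=\int_0^1F(\lambda+u)\,du,\qquad F(z)=\int_0^\infty e^{-zt}\,t\hat g(t)\,dt,
\end{equation}
where $F$ is analytic for $\Re z>-a$. On $(0,\infty)$, $g$ decreases to $0$, so $g'$ is integrable,
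nonpositive, and not identically zero. As $g$ is even, integration by parts gives
$t\hat g(t)=-2\int_0^\infty g'(s)\sin(st)\,ds$. By Fubini's theorem,
\begin{equation}\label{F}
F(z)=\int_0^\infty\frac{-2s\,g'(s)}{s^2+z^2}\,ds,\qquad\Re z>0 .
\end{equation}
Together with \eqref{DF}, this is \eqref{key}.

For $\Re z>0$, the number $\Im(s^2+z^2)=2\,\Re z\,\Im z$ has the sign of $\Im z$. Thus $\Im F(z)$ has
the opposite sign, and (a) follows from \eqref{DF}.

By \eqref{F}, $F$ is positive and strictly decreasing on $(0,\infty)$, and by continuity on
$[0,\infty)$. So $\cD(\lambda)>0$ and $\cD'(\lambda)=F(\lambda+1)-F(\lambda)<0$ for $\lambda\ge0$.
Finally, integrating first in $u$ and then by parts, we find
\[
\cD(0)=-2\int_0^\infty g'(s)\arctan\frac1s\,ds=\pi g(0)-2\int_0^\infty\frac{g(s)}{1+s^2}\,ds=g_0 .
\qedhere
\]
\end{proof}

\subsection{The decay of perturbations}

Let $T_j(t)\phi=\phi(\xi+t,\eta+jt,x)$. The (mild) solutions of \eqref{lin1} and \eqref{linj} are
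given by integration along characteristics: $w_j(t)=T_j(t)\phi_j$ for $j\ne1$, and
\begin{equation}\label{Duhamel}
w_1(t)=T_1(t)\phi_1+K\int_0^t\big(T_1(t-s)G\big)\,h(s)\,ds .
\end{equation}
Setting $\xi=\eta=0$ and applying $\bW$ turns \eqref{Duhamel} into the equation
\begin{equation}\label{Volterra}
h(t)=\bW[\phi_1(t,t,\cdot)]+K\int_0^tk(t-s)\,\bW h(s)\,ds
\end{equation}
in $L^2(I)$. Its kernel is bounded, so by Picard iteration it has a unique locally integrable
solution. This solution determines $w_1$ through \eqref{Duhamel}.

\begin{theorem}\label{thm.stability}
For $0\le K<K_c$, mixing is linearly asymptotically stable in the topology of $\cH^-$ with respect to
perturbations in $\cH^+$. Specifically, there are $C,\epsilon>0$ such that
\[
\|w_j(t)\|_-\le Ce^{-\epsilon t}\|\phi_j\|_+,\qquad j\ge1,\ t\ge0 .
\]
In addition, $\|w_0(t)\|_-\le\|\phi_0\|_+$, and \eqref{constraint} implies $\|w_0(t)\|_-\to0$ as
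$t\to\infty$.
\end{theorem}

For $0\le\epsilon<a$, define a bounded operator on $E=L^2(\R^+;L^2(I))$ by
\[
(\bA_\epsilon v)(t)=K\int_0^te^{\epsilon(t-s)}k(t-s)\,\bW v(s)\,ds .
\]
Again we state the key lemma first and prove it last.

\begin{lemma}\label{lem.inv}
If $0\le K<K_c$, then $\bI-\bA_\epsilon$ is invertible on $E$ for all small $\epsilon\ge0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.stability}]
For $t\ge0$ and $j\ge0$ we have $\beta^-(\xi,\eta)\le e^{-ajt}\beta^+(\xi+t,\eta+jt)$, and so
\begin{equation}\label{shift}
\|T_j(t)\phi\|_-\le e^{-ajt}\|\phi\|_+ .
\end{equation}
This gives the stated bounds for $j\ne1$.

Fix $\epsilon\in(0,a)$ as in Lemma~\ref{lem.inv}. Equation \eqref{Volterra} says that
$(\bI-\bA_\epsilon)(e^{\epsilon t}h)=e^{\epsilon t}\bW[\phi_1(t,t,\cdot)]$. The right side belongs to
$E$, because $\|\phi_1(t,t,\cdot)\|_{L^2(I)}\le e^{-at}\|\phi_1\|_+$. By the lemma and the uniqueness
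of the solution, $\|e^{\epsilon t}h\|_E\le C_1\|\phi_1\|_+$. Now \eqref{Duhamel}, \eqref{shift}, and
the Cauchy--Schwarz inequality yield
\begin{align*}
\|w_1(t)\|_-&\le e^{-at}\|\phi_1\|_++K\|G\|_{\cY^+}\int_0^te^{-a(t-s)}\|h(s)\|_{L^2(I)}\,ds\\
&\le\Big(1+\frac{KC_1\|G\|_{\cY^+}}{\sqrt{2(a-\epsilon)}}\Big)e^{-\epsilon t}\|\phi_1\|_+ .
\end{align*}

It remains to show that $w_0$ decays. Let $t\ge R>0$. If $|\eta|\ge R$ or $\xi\le-R$, then
$\beta^-(\xi,\eta)\le e^{-aR}\beta^+(\xi+t,\eta)$. On the rest of the plane,
$\phi_0(\xi+t,\eta,x)\to0$ uniformly as $t\to\infty$, by \eqref{constraint}. As $R$ is arbitrary,
$w_0(t,\cdot,\cdot,x)\to0$ in $\cY^-$ for almost every $x$. Dominated convergence in $x$ completes the
proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.inv}]
Let $J=[-K\|\bW\|,K\mu_{max}]$. By \eqref{noroot}, the continuous function $1-\kappa\cD(\iu y)$ has no
zeros for $\kappa\in J$, $y\in\R$. By the Riemann--Lebesgue lemma, it tends to $1$ as $|y|\to\infty$,
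uniformly in $\kappa\in J$. So its modulus is bounded below by some $\delta>0$.

Let $\tau\in[0,1]$, and extend functions in $E$ by zero to $t<0$. Under the Fourier transform in $t$,
$\bI-\tau\bA_0$ becomes multiplication by $\bI-\cD(\iu y)\,\tau K\bW$. The self-adjoint operator
$\tau K\bW$ has its spectrum in $J$. Hence, by Plancherel's theorem,
\[
\|(\bI-\tau\bA_0)v\|_E\ge\delta\|v\|_E,\qquad v\in E .
\]
Thus, if $\bI-\tau\bA_0$ is invertible, its inverse has norm at most $1/\delta$. The Neumann series then
inverts $\bI-\tau'\bA_0$ whenever $|\tau'-\tau|\,\|\bA_0\|<\delta$. Starting from $\tau=0$, we reach
$\tau=1$ in finitely many steps. Finally, by Young's inequality,
\[
\|\bA_\epsilon-\bA_0\|\le K\|\bW\|\int_0^\infty(e^{\epsilon t}-1)|k(t)|\,dt<\delta
\]
for small $\epsilon$, and one more Neumann series inverts $\bI-\bA_\epsilon$.
\end{proof}

\section{The bifurcating branch}\label{sec.branch}

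\subsection{The statement}

The square root law \cite[(4.2)]{CM} contains the constant
$\rho_2=-\lim_{\lambda\to0+}P_1(\lambda;0,0)$, which is asserted to be finite and positive. For even
$g$, the expression computed in \cite[Section~4.3]{CM} has the form
\[
P_1(\lambda;0,0)=\int_\R\frac{g(\omega)\,d\omega}{\lambda^2+\omega^2}
-\int_\R\frac{g(\omega)\,d\omega}{(\lambda-\iu\omega)^3}+\mathrm{const}.
\]
The second integral equals $\frac12\int_0^\infty t^2e^{-\lambda t}\hat g(t)\,dt$ and stays bounded as
$\lambda\to0+$. The first is asymptotic to $\pi g(0)/\lambda$. Hence $\rho_2=-\infty$. The finite value
in \cite{CM} results from applying the Sokhotski--Plemelj formula to $g(\omega)/\omega$, which has a
pole at $0$.

To see what happens instead, let $W\equiv p\in(0,1]$, so that $K_c=(pg_0)^{-1}$. In a steady state of
\eqref{Vlasov}, $h$ is a constant, and we rotate the phases so that $h\ge0$. Put $b=2Kh$. For almost
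every $(\omega,x)$, the distribution of $(\theta,\psi)$ is an invariant probability measure of the
pendulum
\begin{equation}\label{pend}
\dot\theta=\psi+\omega,\qquad\dot\psi=-\psi-b\sin\theta .
\end{equation}
For $|\omega|<b$, \eqref{pend} has a sink and a saddle. Call the steady state \emph{regular} if it puts
no mass on the saddles. These are the usual partially locked states; in any other steady state, a
positive fraction of the oscillators sits at unstable equilibria.

\begin{theorem}\label{thm.branch}
Let $W\equiv p$. For every small $b>0$, there is exactly one pair consisting of a coupling $K>0$ and a
regular steady state with $2Kh=b$. As $b\to0$,
\begin{equation}\label{branch}
\frac1K=\frac1{K_c}+\frac83\,p\,g(0)\,b+o(b).
\end{equation}
In particular, $K<K_c$ and $h\sim\dfrac{3(K_c-K)}{16\,p\,g(0)K_c^3}$.
\end{theorem}

So no branch of regular steady states leaves mixing in the direction $K>K_c$. We make no claim about
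nonlinear stability, or about the branch for other graphons.

\subsection{Proof of Theorem~\ref{thm.branch}}

Let $0<b\le1/8$. We first determine the invariant measures of \eqref{pend}. The phase portrait of the
overdamped pendulum is classical \cite{LHM78}, but we need estimates which are uniform in $\omega$.

Since $|\psi(t)|\le b+e^{-t}|\psi(0)|$ for $t\ge0$, an invariant probability measure is carried by
complete orbits in the strip $|\psi|\le b$. Fix such an orbit. The map
\[
q\mapsto-\int_0^\infty e^{-s}\big(b\cos\theta+q^2\big)(t-s)\,ds
\]
is a contraction on the continuous functions on $\R$ with $|q|\le2b$. Its fixed point solves
\begin{equation}\label{Riccati}
\dot q+q+q^2=-b\cos\theta .
\end{equation}
Differentiating $\ddot\theta+\dot\theta=\omega-b\sin\theta$ shows that $y=\ddot\theta-q\dot\theta$
satisfies $\dot y=-(1+q)y$. As $y$ is bounded on $\R$ and $1+q\ge3/4$, we get $y=0$, that is,
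\begin{equation}\label{slow}
(1+q)\dot\theta=\omega-b\sin\theta .
\end{equation}

If $|\omega|<b$, then by \eqref{slow} the orbit tends to an equilibrium. In a regular state the measure
is therefore concentrated at the sink, where $\cos\theta=\sqrt{1-\omega^2/b^2}$.

If $\omega>b$, then $v=\dot\theta$ is positive in the strip, which is forward invariant, and
$dv/d\theta=(\omega-b\sin\theta)/v-1$. The right side has negative derivative in $v$, so the return map
is a contraction. The only invariant probability measure is the time average over the unique periodic
orbit. For fixed $\omega$, the implicit function theorem shows that this orbit depends smoothly on $b$
in a two-sided neighborhood of $0$. The case $\omega<-b$ follows from the symmetry
$(\theta,\psi,\omega)\mapsto-(\theta,\psi,\omega)$.

Thus $b$ determines all the measures. Let $c(\omega,b)$ be the mean of $\cos\theta$. By the symmetry,
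$c$ is even in $\omega$ and the mean of $\sin\theta$ is odd. Hence the measures form a steady state if
and only if
\begin{equation}\label{self}
\frac b{2K}=p\int_\R g(\omega)c(\omega,b)\,d\omega .
\end{equation}

Next, we estimate $c$ for $\omega>b$. Let $[\,\cdot\,]$ denote the average over $\T$ with weight
proportional to $(\omega-b\sin\theta)^{-1}$. This weight is a Poisson kernel with parameter
$\sigma=b/(|\omega|+\sqrt{\omega^2-b^2})$, so
\[
[\cos\theta]=[\sin\theta\cos\theta]=0,\qquad[\cos^2\theta]=\tfrac12(1-\sigma^2).
\]
On the periodic orbit, $q$ is a function of $\theta$, and \eqref{slow} gives
$c=[q\cos\theta]/(1+[q])$. The function $q_1=-b(\cos\theta+\omega\sin\theta)/(1+\omega^2)$ satisfies
$\dot q_1+q_1=-b\cos\theta+\psi\,\partial_\theta q_1$, and $|\psi\,\partial_\theta q_1|\le b^2$.
Subtracting this equation from \eqref{Riccati} gives $|q-q_1|\le5b^2$. Consequently,
\[
c(\omega,b)=-\frac{b(1-\sigma^2)}{2(1+\omega^2)}+r(\omega,b),\qquad r=O(b^2)
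\ \text{ uniformly in }|\omega|>b .
\]
For fixed $\omega\ne0$, $r$ is smooth in $b$ near $0$. It is also odd in $b$, because the shift
$\theta\mapsto\theta+\pi$ changes the signs of $b$ and $\cos\theta$. So $r=O(b^3)$ for each
$\omega\neq0$, and $\int_{|\omega|>b}gr\,d\omega=o(b^2)$ by dominated convergence.

The locked oscillators contribute
$\int_{-b}^bg(\omega)\sqrt{1-\omega^2/b^2}\,d\omega=\frac\pi2g(0)b+O(b^3)$ to the integral in
\eqref{self}. For the others, note that $\sigma=e^{-s}$ at $\omega=b\cosh s$, and that
$\int_0^\infty e^{-2s}\sinh s\,ds=\frac13$. By dominated convergence,
\[
\int_{|\omega|>b}\frac{g(\omega)(1-\sigma^2)}{1+\omega^2}\,d\omega
=\int_\R\frac{g(\omega)}{1+\omega^2}\,d\omega-2\Big(1+\frac13\Big)g(0)b+o(b).
\]
Adding the contributions, we obtain
\[
\int_\R g(\omega)c(\omega,b)\,d\omega=\frac{g_0}2\,b+\frac43\,g(0)\,b^2+o(b^2).
\]
This is positive for small $b$, so \eqref{self} determines a unique $K>0$, and \eqref{branch} follows.
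\qed

\section{Examples}\label{sec.examples}

For Erd\H{o}s--R\'enyi graphs, $W\equiv p$ and $\mu_{max}=p$, and all three theorems apply. For
small-world graphs, $W$ equals $1-p$ when $x$ and $y$ are within distance $\ell<1/2$ on the circle
$\R/\mathbb{Z}$, and equals $p$ otherwise. This kernel is nonnegative with constant row integrals, so
$\mu_{max}=2\ell+p-4\ell p$, and Theorems~\ref{thm.crossing} and~\ref{thm.stability} apply.

For the Cauchy density of width $\Delta$, $\hat g(t)=e^{-\Delta|t|}$ and
$\cD(\lambda)=\big((\lambda+\Delta)(\lambda+\Delta+1)\big)^{-1}$. The quantities in
Theorem~\ref{thm.crossing} are then explicit:
\[
K_c=\frac{\Delta(\Delta+1)}{\mu_{max}},\qquad
\lambda(K)=\sqrt{\tfrac14+K\mu_{max}}-\tfrac12-\Delta .
\]

\end{document}
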